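\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,latexsym}
\title{Property A, Coarse Homology and Semistability at Infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcounter{remarknum}
\newenvironment{remark}{\addvspace{12pt}\refstepcounter{remarknum}
\noindent{\bf Remark \arabic{remarknum}.}}{\par\addvspace{12pt}}
\newcounter{examplenum}
\newenvironment{example}{\addvspace{12pt}\refstepcounter{examplenum}
\noindent{\bf Example \arabic{examplenum}.}}{\par\addvspace{12pt}}
\newcounter{definitionnum}
\newenvironment{definition}{\addvspace{12pt}\refstepcounter{definitionnum}
\noindent{\bf Definition \arabic{definitionnum}.}}{\par\addvspace{12pt}}
\newenvironment{proof}{\addvspace{12pt}\noindent{\bf Proof:}}{
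$\Box$\par\addvspace{12pt}}
\newcommand{\Cut}{\mathrm{Cut}}
\newcommand{\one}{\mathbf 1}
\begin{document}
\maketitle

\begin{abstract}
Let $G$ be a finitely presented group with Yu's property A, for instance a finitely presented linear group. Our main result is that $G$ is 1-ended and semistable at $\infty$ if its real $\ell^q$-homology vanishes in degrees 0 and 1 for some $q\in(1,\infty]$. Weights of exponential growth are allowed. In particular, it suffices that uniformly finite homology vanish in these degrees, or that $G$ be infinite and zero lie outside the spectrum of the Laplacian on 1-cochains. As a corollary we obtain a semistability theorem for groups with a commensurated subgroup that need not be finitely generated. Without assuming property A, we show that $H^2(G,\mathbb ZG)$ is free abelian if the first two $\ell^2$-Betti numbers vanish and the inverse of the same Laplacian has finite trace. We do not settle whether all finitely presented groups are semistable at $\infty$.
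\end{abstract}

\section{Introduction}

A 1-ended, locally finite CW-complex is {\it semistable at $\infty$} if its proper rays form a single proper homotopy class. A finitely presented group $G$ is semistable at $\infty$ if its Cayley 2-complex $X$ is. This condition makes the fundamental group at $\infty$ independent of the base ray. By a theorem of R. Geoghegan and M. Mihalik \cite{GM}, it also forces $H^2(G,\mathbb ZG)$ to be free abelian. Whether every finitely presented group has either property has been open for over forty years. For finitely generated groups semistability can fail \cite{Mlamp}.

The positive results are surveyed in \cite{Man}. They cover word hyperbolic groups \cite{Sw}, many amalgams and HNN extensions \cite{MT}, and the groups in the following theorem. A subgroup $Q$ is {\it commensurated} in $G$ if $Q\cap gQg^{-1}$ has finite index in $Q$ for all $g\in G$.

\begin{theorem}\label{CM}
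{\bf (G. Conner, M. Mihalik \cite{CM})} A finitely generated group is 1-ended and semistable at $\infty$ whenever it contains a commensurated subgroup that is infinite, finitely generated and of infinite index.
\end{theorem}

Results of this kind use a subgroup, a splitting or a curvature condition to push loops outward. We use only real homology. Semistability is a chain condition on non-abelian groups, and its literal analogue for real homology holds in every finitely presented group, by a dimension count. We show that a quantitative form of the real statement nevertheless implies the non-abelian one.

A {\it weight} is a function $w:G\to[1,\infty)$ such that $w(x)/w(y)$ is bounded over all adjacent vertices $x,y$ of $X$. Every cell takes the weight of its base vertex. Given $q\in(1,\infty]$, a possibly infinite real cellular chain $z$ is {\it $(q,w)$-controlled} if $z/w\in\ell^q$. Property A \cite{Yu} is recalled in section 2. It holds for amenable groups and for groups of finite asymptotic dimension \cite{HR}, and for all countable linear groups \cite{GHW}.

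\begin{theorem}\label{Main}
{\bf (Main Theorem)} Let $G$ be a finitely presented group with property A. Suppose that for some $q\in(1,\infty]$ and some weight $w$, every $(q,w)$-controlled 0-chain and every $(q,w)$-controlled 1-cycle of $X$ is the boundary of a $(q,w)$-controlled chain. Then $G$ is 1-ended and semistable at $\infty$.
\end{theorem}

When $w=1$ the hypothesis reads $H_0(G,\ell^qG)=H_1(G,\ell^qG)=0$. For $q=\infty$ these groups are the uniformly finite homology groups $H^{uf}_*(G,\mathbb R)$ of J. Block and S. Weinberger \cite{BW}, and vanishing in degree 0 is equivalent to non-amenability. Weighted versions were introduced by P. Nowak and J. \v Spakula \cite{NS}. Degree 1 has been studied, with other coefficients, by R. Bottinelli and T. Kaiser \cite{BK}. Let $\Delta_1=\delta\delta^*+\delta^*\delta$ be the Laplacian on the square summable 1-cochains of $X$.

\begin{corollary}\label{gap}
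An infinite finitely presented group $G$ with property A is 1-ended and semistable at $\infty$ if either
\begin{enumerate}
\item $G$ is non-amenable and $H_1^{uf}(G,\mathbb R)=0$, or
\item $0$ is not in the spectrum of $\Delta_1$.
\end{enumerate}
\end{corollary}

So a finitely presented linear group that is not semistable at $\infty$ must have zero in the spectrum of $\Delta_1$. Unless it is amenable, it must also carry a bounded flow that bounds no bounded 2-chain.

Mihalik \cite{Msub} extended theorem \ref{CM} to chains of commensurated subgroups that begin with a finitely generated group. In the next result no subgroup is assumed to be finitely generated or of infinite index.

\begin{corollary}\label{comm}
Let $G$ be finitely presented with property A, and let $Q=Q_0\le Q_1\le\cdots\le Q_n=G$, with each $Q_i$ commensurated in $Q_{i+1}$. Suppose $Q$ is non-amenable, and either its centralizer in $G$ is non-amenable or the pair $(G,Q)$ has relative property (T). Then $G$ is 1-ended and semistable at $\infty$.
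\end{corollary}

For the question about $H^2(G,\mathbb ZG)$ we can do without property A, and we can allow zero in the spectrum. Let $F(\lambda)$ be the von Neumann trace of the spectral projection of $\Delta_1$ for $[0,\lambda]$.

\begin{theorem}\label{Hopf}
Let $G$ be finitely presented with $b_1^{(2)}(G)=0$. Then the kernel of $H^2(G,\mathbb ZG)\to H^2(G,\ell^2G)$ is free abelian. If also $b_2^{(2)}(G)=0$ and $\int_0^\infty\lambda^{-1}dF(\lambda)<\infty$, then $H^2(G,\mathbb ZG)$ is free abelian.
\end{theorem}

The integral is finite when $F(\lambda)=O(\lambda^{1+\epsilon})$ for some $\epsilon>0$.

Both theorems come from a minimal cut problem. A neighborhood of infinity gives a covering space together with a section defined near infinity. We extend this section over all of $X$, breaking it along as few edges as possible. Semistability follows from a uniform bound on the number of broken edges. Property A divides the broken edges into bounded pieces. Over most pieces the cover is trivial, so a real inequality can be applied there.

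Minimal cuts are classical in the theory of ends and accessibility \cite{D}. The closest earlier work we know is by U. Bader and R. Sauer \cite{BS1}. They derive real coboundary expansion from property (T) and upgrade it to integer coefficients, and in \cite{BS2} they ask when one can pass on to $\mathbb F_2$. Proposition \ref{linear} below is a result of this type, for the universal cover and with arbitrary non-abelian coefficients.

These theorems fall short of the general question, even for linear groups. We do not know which groups admit a suitable weight.

\section{Coarse Preliminaries}

Fix a finite presentation of $G$, and let $\ell\geq 1$ bound the lengths of its relators. The vertex set of $X$ is $G$, with word metric $d$ and balls $B(x,r)$. An edge $e$ runs from $e^-$ to $e^+$ and has base vertex $e^-$. A 2-cell is based at the vertex where its relator begins. Distances to a cell are measured to its base vertex.

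\begin{definition}
The group $G$ has {\it property A} if for all $r,\eta>0$ there are a number $D_0$ and probability measures $\xi_x$ on $G$, for $x\in G$, such that $\xi_x$ is supported in $B(x,D_0)$ and $\|\xi_x-\xi_y\|_1\le\eta$ whenever $d(x,y)\le r$.
\end{definition}

This formulation is from \cite{HR}. The next lemma is a form of the metric sparsification property \cite{BNSWW}. We include a proof, by correlated sampling as in \cite{KT}.

\begin{lemma}\label{part}
Suppose $G$ has property A. For all $r,\epsilon>0$ there is a number $D$ with the following property. For every finite measure $\mu$ on $G$ there is a partition of $G$ into sets of diameter $\le D$ such that
$$\mu\{x: B(x,r)\hbox{ is not contained in one part}\}\le\epsilon\,\mu(G).$$
\end{lemma}

\begin{proof}
Choose $D_0$ and $\xi_x$ for $r$ and $\eta=\epsilon/|B(1,r)|$. Take a Poisson process of unit intensity on $G\times[0,1]\times[0,\infty)$. Among its points $(z,h,t)$ with $h<\xi_x(z)$ pick the one with least $t$, and set $\pi(x)=z$. The fibers of $\pi$ have diameter $\le 2D_0$.

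If the first point lying below $\max(\xi_x,\xi_y)$ also lies below $\min(\xi_x,\xi_y)$, then $\pi(x)=\pi(y)$. This has probability
$$\frac{\sum_z\min(\xi_x(z),\xi_y(z))}{\sum_z\max(\xi_x(z),\xi_y(z))}\ \geq\ 1-\|\xi_x-\xi_y\|_1 .$$
So $\pi$ is non-constant on $B(x,r)$ with probability $\le\epsilon$. Integrate against $\mu$ and choose an outcome that is no worse than the mean.
\end{proof}

Let $p\in[1,\infty)$ be conjugate to $q$. For a real cochain $f$ put $\|f\|=\|wf\|_p$, and let $\mathcal C^i$ be the Banach space of $i$-cochains of finite norm. For a set $A$ of cells put $|A|_w=\sum_{\sigma\in A}w(\sigma)^p$. Note that $|A|\le|A|_w$.

\begin{lemma}\label{dual}
Under the homological hypothesis of the main theorem there is a constant $C$ such that:
\begin{enumerate}
\item $\|g\|\le C\|\delta g\|$ for all $g\in\mathcal C^0$.
\item For each $b\in\mathcal C^1$ there is $g\in\mathcal C^0$ with $\|g\|\le C\|b\|$ and $\|b-\delta g\|\le C\|\delta b\|$.
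\end{enumerate}
In particular, $G$ is infinite.
\end{lemma}

\begin{proof}
The dual of $\mathcal C^i$ is the space of controlled $i$-chains, with norm $\|z/w\|_q$. The map $\delta$ is bounded, with adjoint $\partial$. By the open mapping theorem there is $C_0$ such that every controlled 0-chain or 1-cycle $z$ equals $\partial y$ for a chain $y$ whose norm is at most $C_0$ times that of $z$.

Pairing $g$ with 0-chains of norm 1 gives $\|g\|\le C_0\|\delta g\|$. Hence $\delta\mathcal C^0$ is closed. Its annihilator is the space of controlled 1-cycles, so the distance $t$ from $b$ to $\delta\mathcal C^0$ is the supremum of $\langle b,z\rangle$ over such cycles of norm $\le 1$. As $\langle b,\partial y\rangle=\langle\delta b,y\rangle$, we get $t\le C_0\|\delta b\|$.

Choose $g$ with $\|b-\delta g\|\le 2t$. Since $t\le\|b\|$, we have $\|\delta g\|\le3\|b\|$, and $C=3C_0$ works. If $G$ were finite, the constant function 1 would violate the first inequality.
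\end{proof}

\begin{example}
With weights, the hypothesis does not force non-amenability. Take $G=\mathbb Z^2$, $q=\infty$ and $w(x)=2^{d(1,x)}$. A 0-chain is filled by joining each vertex to $\infty$ along a horizontal ray that moves away from the origin. A 1-cycle bounds a unique 2-chain that vanishes on a chosen square at the origin, and the coefficients of this chain are sums along geodesics from that square. In both cases a geometric series shows that the filling is controlled.
\end{example}

\section{Semistability Preliminaries}

Suppose $G$ is 1-ended. Let $X_n$ be the unbounded component of the largest subcomplex of $X$ having no vertex in $B(1,n)$. It contains all but finitely many cells. Let $\gamma$ be a geodesic ray at $1$, so that $\gamma([n+1,\infty))\subset X_n$. For $n\geq m$, let $H_{m,n}$ be the image of $\pi_1(X_n,\gamma(n+1))$ in $\pi_1(X_m,\gamma(m+1))$, where base points are moved along $\gamma$. We use the following standard criterion (theorem 2.1 of \cite{M1}, or section 16.1 of \cite{Ge}).

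\begin{theorem}\label{ML}
A 1-ended finitely presented group is semistable at $\infty$ iff for every $m$ the descending sequence $H_{m,m}\geq H_{m,m+1}\geq\cdots$ is eventually constant.
\end{theorem}

\begin{definition}
A {\it bundle} $E$ consists of a non-empty set $E_x$ for each vertex $x$ and a bijection $\tau_e:E_{e^-}\to E_{e^+}$ for each edge $e$. Equivalently, it is a covering space of the 1-skeleton of $X$. A 2-cell is {\it curved} if transport around its boundary is not the identity.

A {\it section} $s$ assigns to each vertex $x$ a point $s(x)\in E_x$. Its {\it cut} is
$$\Cut(s)=\{e:\tau_e s(e^-)\ne s(e^+)\}.$$
Two sections are {\it equivalent} if they differ at only finitely many vertices. A section with finite cut is {\it minimal} if no equivalent section has fewer cut edges.
\end{definition}

We call $E$ {\it trivial over} a set of vertices if the fibers over that set can be identified so that $\tau_e$ is the identity for every edge with both ends in the set.

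\begin{lemma}\label{triv}
For each $r$ there is $r'$ such that any bundle with no curved cell within $r'$ of $x$ is trivial over $B(x,r)$.
\end{lemma}

\begin{proof}
Translate $x$ to $1$. The graph spanned by $B(1,r)$ is finite and connected. As $X$ is simply connected, all loops of this graph are null-homotopic in a single finite subcomplex. If that subcomplex has no curved cell, transport around these loops is the identity.
\end{proof}

\begin{lemma}\label{near}
Suppose $G$ is 1-ended. For each $M$ there is $N$ such that, in any bundle, a minimal section with at most $M$ cut edges has every cut edge within $N$ of a curved cell.
\end{lemma}

\begin{proof}
Let $U_r$ be $B(1,r)$ together with the finite components of its complement in the Cayley graph. Then $U_r$ is finite and its complement is connected. Let $V_r$ be the set of vertices outside $U_r$ that are adjacent to it. Choose a finite connected graph $A_r$ that contains $V_r$ and is disjoint from $U_r$. Next choose $r_0<\cdots<r_M$ so that the graphs $A_{r_i}$ are pairwise disjoint. Choose $R$ so that $B(1,R)$ contains all the $U_{r_i}$ and $A_{r_i}$, and let $N=R'$ be given by lemma \ref{triv}.

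Suppose $s$ is minimal, has at most $M$ cut edges, and cuts an edge $e$ with no curved cell within $N$. We may assume $e^-=1$. Trivialize the bundle over $B(1,R)$. Some $A_{r_i}$ contains no cut edge, so $s$ takes a single value on $V_{r_i}$. Give $s$ this value on $U_{r_i}$ as well. Now no edge meeting $U_{r_i}$ is cut, and the other edges are unaffected. Since $e$ has been removed from the cut, this contradicts minimality.
\end{proof}

\begin{proposition}\label{crit}
Suppose $G$ is 1-ended, and that for each finite set $\Sigma$ of 2-cells there is a number $M(\Sigma)$ with the following property. In any bundle whose curved cells lie in $\Sigma$, each section with finite cut is equivalent to one with at most $M(\Sigma)$ cut edges. Then $G$ is semistable at $\infty$.
\end{proposition}

\begin{proof}
Fix $m$, and let $\Sigma$ be the set of 2-cells not in $X_m$. By lemma \ref{near} there is $k\geq m$ such that, in any bundle whose curved cells lie in $\Sigma$, no minimal section cuts an edge of $X_k$. We show that $H_{m,k}\le H_{m,n}$ for all $n\geq k$. Theorem \ref{ML} then applies.

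Let $\hat X\to X_m$ be the based covering space corresponding to $H_{m,n}$. Let $\hat\gamma$ be the lift of $\gamma|_{[m+1,\infty)}$ that starts at the base point. The fibers of $\hat X$ form a bundle over the 1-skeleton of $X_m$. They all have the same cardinality, so we may extend this bundle over the remaining vertices and edges in any way. The curved cells of the resulting bundle lie in $\Sigma$.

By the choice of $\hat X$, the inclusion $X_n\to X_m$ has a lift to $\hat X$ that agrees with $\hat\gamma$ along $\gamma([n+1,\infty))$. This lift defines a section over the vertices of $X_n$. Extend it arbitrarily to the other vertices. The result has finite cut, so it is equivalent to a minimal section $s$.

Since $s$ cuts no edge of $X_k$, it defines a lift of the 1-skeleton of $X_k$ to $\hat X$. This lift agrees with $\hat\gamma$ far out along $\gamma$. By uniqueness of path lifting it agrees with $\hat\gamma$ along all of $\gamma([k+1,\infty))$. So every edge loop in $X_k$ at $\gamma(k+1)$ lifts to a loop at $\hat\gamma(k+1)$. That is, $H_{m,k}\le H_{m,n}$.
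\end{proof}

We will obtain sections by rounding vector valued functions. For $a\in E_x$ let $\one_a\in\ell^p(E_x)$ be the corresponding basis vector, and write $|\cdot|$ for the norm on $\ell^p(E_x)$. The maps $\tau_e$ extend to linear isometries. Suppose $u$ assigns to each vertex $x$ a finitely supported vector $u(x)\in\ell^p(E_x)$, real or complex. Put
$$\nabla u(e)=u(e^+)-\tau_eu(e^-),\qquad h_u(x)=\min_{a\in E_x}|u(x)-\one_a|,$$
and let $s_u(x)$ be a point of $E_x$ at which the minimum is attained.

\begin{lemma}\label{round}
For every edge $e$ we have $|\delta h_u(e)|\le|\nabla u(e)|$. If $e\in\Cut(s_u)$, then
$$h_u(e^-)+h_u(e^+)+|\nabla u(e)|\geq1 .$$
\end{lemma}

\begin{proof}
The isometry $\tau_e$ maps basis vectors onto basis vectors, and distinct basis vectors are at least 1 apart. Both statements now follow from the triangle inequality.
\end{proof}

\section{Proof of the Main Theorem}

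The main theorem is a consequence of the following linear inequality. Its constant does not depend on the bundle, whose fibers may be infinite.

\begin{proposition}\label{linear}
Under the hypotheses of the main theorem there is a constant $K$ with the following property. If the curved cells of a bundle lie in a finite set $\Sigma$, then each section with finite cut is equivalent to a section $s'$ with $|\Cut(s')|_w\le K|\Sigma|_w$.
\end{proposition}

\begin{proof}
Let $s$ be a section with finite cut, and put $W=|\Cut(s)|_w$. We will find an equivalent section $s'$ with
$$|\Cut(s')|_w\le \tfrac12W+K_0|\Sigma|_w,\eqno(\ast)$$
where $K_0$ is independent of the bundle, of $\Sigma$ and of $s$. Repeating this step proves the proposition with $K=2K_0+1$. (If $\Sigma=\emptyset$, repetition produces a cut of weight less than 1, which is empty.)

We write $\alpha\lesssim\beta$ if $\alpha$ is at most $\beta$ times a constant depending only on the presentation, $p$, $w$ and the constant $C$ of lemma \ref{dual}. For a vector valued cochain $f$, the symbol $\|f\|$ denotes the norm of the real cochain $|f|$. Fix an integer $r\geq\ell$ and a number $\epsilon>0$, both to be chosen at the end.

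\medskip\noindent{\bf Step 1: The partition.}
Let $\mu(x)$ be $w(x)^p$ times the number of cut edges based at $x$, so that $\mu(G)=W$. Apply lemma \ref{part} to get a partition with parts of diameter $\le D$. Call a cut edge $e$ {\it central} if $B(e^-,r)$ lies in a single part. Call a part {\it flat} if the bundle is trivial over it. By lemma \ref{triv}, every vertex of a non-flat part is within $D'$ of $\Sigma$.

Let $T$ be the set of cut edges that are not central or are based in a non-flat part. Then
$$|T|_w\le\epsilon W+K_1|\Sigma|_w,\eqno(1)$$
where $K_1$ depends on $r$ and $\epsilon$, but not on the bundle, $\Sigma$ or $s$.

Let $\rho(x)\geq1$ be the distance from $x$ to the complement of its part, and put
$$\chi(x)=\min\{1,(\rho(x)-1)/r\}.$$
Then $\chi$ vanishes at both ends of any edge joining two different parts, $|\delta\chi|\le1/r$ on every edge, and $\chi(e^-)=1$ when $e$ is central.

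\medskip\noindent{\bf Step 2: The real inequality on each flat part.}
Let $P$ be flat, and identify the fibers over $P$ with one set $E_P$. Define an $\ell^p(E_P)$-valued 1-cochain $b_P$ on all of $X$ by
$$b_P(e)=\one_{s(e^+)}-\one_{s(e^-)}$$
if both ends of $e$ lie in $P$, and $b_P(e)=0$ otherwise. Only finitely many $b_P$ are non-zero, each has finitely many non-zero coordinates, and $\sum_P\|b_P\|^p\le2W$.

The cochain $\delta b_P$ vanishes on every 2-cell whose vertices all lie in $P$. If a 2-cell has a vertex outside $P$, then each of its edges with $b_P(e)\ne0$ is a non-central cut edge, because $r\geq\ell$. An edge lies inside at most one part and on a bounded number of 2-cells, and these 2-cells have weights comparable to that of the edge. Hence $\sum_P\|\delta b_P\|^p\lesssim|T|_w$.

Apply part 2 of lemma \ref{dual} to each coordinate of each $b_P$, and add up the $p$-th powers. We obtain functions $g_P:G\to\ell^p(E_P)$ with
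$$\sum_P\|g_P\|^p\lesssim W,\qquad \sum_P\|b_P-\delta g_P\|^p\lesssim|T|_w.\eqno(2)$$
A coordinate of $g_P$ is zero whenever that coordinate of $b_P$ is zero.

\medskip\noindent{\bf Step 3: Patching.}
For $x$ in a flat part $P$ put
$$u(x)=\one_{s(x)}-\chi(x)g_P(x)\in\ell^p(E_x).$$
For $x$ in a non-flat part put $u(x)=\one_{s(x)}$. Then $u(x)=\one_{s(x)}$ for all but finitely many $x$.

Suppose $e$ joins two different parts or lies inside a non-flat part. Then $u=\one_s$ at both ends of $e$. So $|\nabla u(e)|^p\le2$, and $\nabla u(e)=0$ unless $e\in T$. If instead $e$ lies inside a flat part $P$, then
$$\nabla u(e)=(1-\chi(e^-))\,b_P(e)+\chi(e^-)\,(b_P-\delta g_P)(e)-\delta\chi(e)\,g_P(e^+).$$
The first term on the right vanishes unless $e\in T$. The other two are estimated by (2). Summing over all edges gives
$$\|\nabla u\|^p\lesssim|T|_w+r^{-p}W.\eqno(3)$$

\medskip\noindent{\bf Step 4: Rounding.}
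Let $s'=s_u$. This section is equivalent to $s$, and $h_u$ is finitely supported. Part 1 of lemma \ref{dual} and the first statement of lemma \ref{round} give $\|h_u\|\le C\|\nabla u\|$. The second statement of lemma \ref{round} then gives
$$|\Cut(s')|_w\lesssim\|h_u\|^p+\|\nabla u\|^p\lesssim\|\nabla u\|^p .$$
By (1) and (3) there is a constant $K_2$, independent of $r$ and $\epsilon$, such that
$$|\Cut(s')|_w\le K_2(\epsilon+r^{-p})W+K_2K_1|\Sigma|_w .$$
Choosing $r$ and $\epsilon$ with $K_2(\epsilon+r^{-p})\le\frac12$ gives $(\ast)$.
\end{proof}

We can now finish the proof of the main theorem. The group $G$ is infinite by lemma \ref{dual}. Apply proposition \ref{linear} to the trivial bundle with fiber $\{0,1\}$ and $\Sigma=\emptyset$. It shows that a set of vertices with finite edge boundary is finite or cofinite, so $G$ is 1-ended. Since $|A|\le|A|_w$, proposition \ref{crit} applies with $M(\Sigma)=K|\Sigma|_w$. Hence $G$ is semistable at $\infty$. $\Box$

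\section{Spectral Gaps and Commensurated Subgroups}

\noindent{\bf Proof of corollary \ref{gap}:}
By \cite{BW}, the first condition is the hypothesis of the main theorem for $q=\infty$ and $w=1$.

For the second, take $q=2$ and $w=1$, so that $\partial=\delta^*$. Suppose $\Delta_1\geq\lambda>0$, and let $\Delta_0=\delta^*\delta$ be the Laplacian on 0-cochains. From $\Delta_1\delta=\delta\Delta_0$ we get $\Delta_0^2\geq\lambda\Delta_0$, so the spectrum of $\Delta_0$ misses $(0,\lambda)$. As $G$ is infinite, 0 is not an eigenvalue of $\Delta_0$. Thus $\Delta_0$ is invertible, and every square summable 0-chain bounds.

If $z$ is a square summable 1-cycle, write $z=\delta\delta^*y+\delta^*\delta y$. The term $\delta\delta^*y$ is a difference of cycles and is also orthogonal to all cycles. So it is zero, and $z=\partial(\delta y)$. $\Box$

\medskip

Call a unitary representation {\it tempered} if it is weakly contained in the regular representation. The next lemma is a standard ultrapower argument.

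\begin{lemma}\label{temp}
If $H^1(G,\pi)=0$ for every tempered $\pi$, then $\Delta_1$ is invertible.
\end{lemma}

\begin{proof}
The square summable cochains of $X$ are the cochains of the finite complex $X/G$ with coefficients in $\ell^2G$. In these terms $\delta$ and $\delta^*$ are matrices over $\mathbb ZG$. If $\Delta_1$ is not invertible, there are unit 1-cochains $b_n$ with $\delta b_n\to0$ and $\delta^*b_n\to0$. They define a unit 1-cochain $b$ with coefficients in an ultrapower $\pi$ of $\ell^2G$, and $\pi$ is tempered. Now $\delta b=0$, and $b$ is orthogonal to all coboundaries. So $H^1(G,\pi)\ne0$.
\end{proof}

The proof below combines the spectral gap argument of S. Popa \cite{Po} with the propagation through large intersections of conjugates used by J. Peterson and A. Thom \cite{PT}.

\medskip

\noindent{\bf Proof of corollary \ref{comm}:}
By lemma \ref{temp} and corollary \ref{gap}, it is enough to find a fixed point for any affine isometric action $g\cdot v=\pi(g)v+\beta(g)$ with $\pi$ tempered. Recall that a non-amenable subgroup has no almost invariant vectors in a tempered representation. In particular, such a subgroup fixes at most one point of the affine action.

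We first check that $\beta$ is bounded on $Q$. If $(G,Q)$ has relative property (T), this is proved in \cite{Jo}. Otherwise the centralizer of $Q$ is non-amenable. It then contains a finite set $A$ such that, for some constant $c$,
$$\|v\|\le c\sum_{a\in A}\|\pi(a)v-v\|\quad\hbox{for all }v.$$
For $x\in Q$ and $a\in A$, the relation $ax=xa$ gives $(\pi(a)-1)\beta(x)=(\pi(x)-1)\beta(a)$. Hence $\|\beta(x)\|\le2c\sum_a\|\beta(a)\|$.

So $Q$ fixes a point $v$. Suppose $Q_i$ fixes $v$, and let $g\in Q_{i+1}$. The group $Q_i\cap gQ_ig^{-1}$ is non-amenable and fixes both $v$ and $g\cdot v$. Therefore $g\cdot v=v$. By induction, $G$ fixes $v$. $\Box$

\begin{remark}
The proof uses less than commensuration. It is enough that each $Q_{i+1}$ be generated by elements $g$ for which $Q_i\cap gQ_ig^{-1}$ is non-amenable.
\end{remark}

\section{The Group $H^2(G,\mathbb ZG)$}

In this section we prove theorem \ref{Hopf}. The bundles that arise have abelian holonomy, so a global change of gauge can replace the partition of section 4. All norms are unweighted.

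Since $b_1^{(2)}(G)=0$, the group $G$ has at most two ends. If $G$ is finite, virtually $\mathbb Z$ or virtually $\mathbb Z^2$, then $H^2(G,\mathbb ZG)$ is $0$ or $\mathbb Z$. So we assume $G$ is 1-ended and not virtually $\mathbb Z^2$. By theorems of Gromov and Varopoulos (see \cite{VSC}), $G$ has at least cubic growth, and there is a constant $C_1$ with $\|f\|_6\le C_1\|\delta f\|_2$ for all finitely supported $f$.

The vanishing of $b_1^{(2)}(G)$ says that coboundaries of finitely supported functions are dense among the square summable 1-cocycles (see \cite{Lu}). Combining these two facts gives:

\medskip

$(\ast\ast)$ If $f:G\to\mathbb C$ and $\delta f\in\ell^2$, then $f$ has a limit $f(\infty)$ at infinity, and $\|f-f(\infty)\|_6\le C_1\|\delta f\|_2$.

\medskip

Let $H_c^2(X)$ be the group of finitely supported integer 2-cochains modulo coboundaries of finitely supported integer 1-cochains. It contains $H^2(G,\mathbb ZG)$ as the subgroup of classes that vanish on all finite 2-cycles. Let $\mathcal K\le H^2_c(X)$ consist of the classes $[c]$ such that $c$ is the coboundary of a square summable real 1-cochain. Then $\mathcal K$ contains the kernel in theorem \ref{Hopf}. So the first statement of that theorem follows from the next result.

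\begin{proposition}
The group $\mathcal K$ is free abelian.
\end{proposition}

\begin{proof}
First, $H^2_c(X)$ is torsion free. Indeed, suppose $nc=\delta b$. Then $b$ is a cocycle mod $n$. As $X$ is simply connected and 1-ended, $b=\delta f+nb'$ with $f$ and $b'$ finitely supported, and so $c=\delta b'$.

By Pontryagin's criterion (theorem 19.1 of \cite{Fu}), a countable torsion free abelian group is free if its subgroups of finite rank are finitely generated. So fix $[c_1],\ldots,[c_k]\in\mathcal K$, with $c_i=\delta b_i$ and $b_i\in\ell^2$. Suppose that
$$nc=\sum_in_ic_i-\delta b,$$
where $n\geq1$ and the $n_i$ are integers, and $b$ and $c$ are finitely supported integer cochains. It suffices to represent $[c]$ by a cochain supported in a finite set that depends only on the $c_i$ and $b_i$.

Consider the bundle with fiber $\mathbb Z/n$ and $\tau_e(a)=a+b(e)$. Its curved cells lie in the union $\Sigma$ of the supports of the $c_i$. We will show that the zero section is equivalent to a section with at most $M$ cut edges, where $M$ depends only on the square summable function $\beta=\sum_i|b_i|$.

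Write ${\bf e}(t)=\exp(2\pi\sqrt{-1}\,t)$. For $0\le j<n$, let $\theta_{ij}$ be the fractional part of $jn_i/n$, and put $\beta_j=\sum_i\theta_{ij}b_i$. Then $|\beta_j|\le\beta$, and
$$\delta(jb/n-\beta_j)=\sum_i\lfloor jn_i/n\rfloor c_i-jc$$
is an integer cochain. As $X$ is simply connected, there is a function $\phi_j$ from $G$ to the unit circle such that
$$\phi_j(e^+)=\phi_j(e^-)\,{\bf e}\big(jb(e)/n-\beta_j(e)\big)\quad\hbox{for every edge }e.$$
Now $\delta\phi_j\in\ell^2$. By $(\ast\ast)$ we may multiply $\phi_j$ by a constant so that $\phi_j(\infty)=1$. Define $u(x)\in\ell^2(\mathbb Z/n)$ by
$$u(x)(a)=\frac1n\sum_j\phi_j(x)\,{\bf e}(-ja/n).$$
Then $u(x)\to\one_0$ as $x\to\infty$. By Parseval's identity,
$$|\nabla u(e)|^2=\frac1n\sum_j|{\bf e}(-\beta_j(e))-1|^2\le4\pi^2\beta(e)^2 .$$

Apply lemma \ref{round} with $p=2$. The section $s_u$ is zero outside a finite set, and $h_u(\infty)=0$. So $(\ast\ast)$ gives $\|h_u\|_6\le2\pi C_1\|\beta\|_2$. On each cut edge of $s_u$, one of $h_u(e^-)$, $h_u(e^+)$ and $2\pi\beta(e)$ is at least $1/3$. The number of such edges is bounded in terms of $\|\beta\|_2$, which gives $M$.

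Let $s$ be a minimal section equivalent to the zero section. By lemma \ref{near}, $\Cut(s)$ lies in a finite set that depends only on $\Sigma$ and $M$. Lift $s$ to a finitely supported integer function, and write $b-\delta s=b'+nb''$ with $b'$ supported on $\Cut(s)$. Then
$$n(c+\delta b'')=\sum_in_ic_i-\delta b' .$$
So $c+\delta b''$ is supported in a finite set that depends only on $\Sigma$ and $M$, as required.
\end{proof}

It remains to prove the second statement of theorem \ref{Hopf}. Let $[c]\in H^2(G,\mathbb ZG)$. Since $b_2^{(2)}(G)=0$, the finite 2-cycles of $X$ are dense among the square summable ones. So $c$ is orthogonal to the kernel of the operator $\delta\delta^*$ on 2-cochains.

Away from their kernels, $\delta\delta^*$ on 2-cochains and $\delta^*\delta$ on 1-cochains are equivariantly unitarily equivalent, and the latter operator is a direct summand of $\Delta_1$. As $c$ is finitely supported, its spectral measure $\nu$ for $\delta\delta^*$ therefore satisfies $\nu\le\|c\|_1^2\,dF$. Thus $\int\lambda^{-1}d\nu<\infty$, which says that $c$ is the coboundary of a square summable 1-cochain. Hence $H^2(G,\mathbb ZG)\le\mathcal K$, and $H^2(G,\mathbb ZG)$ is free abelian. $\Box$

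\end{document}
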